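\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\db{\bar\partial}
\def\vp{\varphi}
\def\Spec{\operatorname{Spec}}

\begin{document}

\title{Closed surfaces of higher genus in 4D spaces:\\
spectral rigidity and the absence of\\ integrable deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Weierstrass representation attaches a Dirac operator to a closed surface in
four-dimensional Euclidean or Minkowski space. The multipliers of its solutions
form the spectrum of the surface. For genus $g\ge3$ the spectrum is shown to
determine the operator up to duality, and to determine a generic surface in
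$\R^3$ or $\R^4$ up to similarity. For $g\ge2$ every deformation with a Lax
pair is trivial, so the Davey--Stewartson hierarchy has no counterpart in higher
genus. The conformal invariance of the spectrum, known for tori, fails for every
$g\ge2$. It is replaced by a polynomial transformation law of degree $2g-2$, and
the polynomials determine the surface.
\end{abstract}

\section{Introduction}

Much of the geometry of a surface is encoded in a linear differential operator,
the Dirac operator of its generalized Weierstrass representation. Through this
operator the methods of soliton theory have entered the global theory of surfaces
(see \cite{K1,T1,T3}).

In four dimensions the representation is due to Konopelchenko \cite{K2} and, in
quaternionic form, to Pedit and Pinkall \cite{PP}. One takes two solutions of
\begin{equation}\label{sys}
\psi_z=p\vp,\qquad \vp_{\bar z}=q\psi
\end{equation}
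and two solutions of the dual system. Their products form closed one-forms, whose
primitives are the coordinates of a surface. The reductions $q=-\bar p$,
$q=\bar p$ and $p,q$ real lead to $\R^4$, $\R^{2,2}$ and $\R^{3,1}$. The Willmore
functional is
\begin{equation}\label{W}
W=\int \vec H^2\,dS=-4\int pq\,dx\,dy .
\end{equation}
In \cite{K2} these surfaces were deformed by the Davey--Stewartson (DS)
hierarchy, and it was conjectured that the higher integrals of motion are
conformal invariants, as $W$ is.

For tori this program has succeeded. The DS flows deform tori into tori
\cite{T2}. The multipliers of the solutions of (\ref{sys}) form a spectral curve,
which is conserved and encodes $W$ \cite{T3,S,BPP}. This curve is conformally
invariant in $\R^3$ and $\R^4$ \cite{GS,GT,BLPP}.

The Weierstrass representation exists in every genus, and a basic question has
been whether the integrable structure does too. The DS equations themselves do
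not extend, since their constraints cannot be solved globally \cite{T2}. This
does not exclude other flows. Moreover, the set of multipliers, which we call the
\emph{spectrum}, still makes sense as a subset of $(\C^*)^{2g}$ \cite{BPP}.
Taimanov \cite{T4} proposed it as the analogue of the spectral curve and as a
source of conformal invariants. To our knowledge it was not known what this set
determines, or whether any flow preserves it.

In this paper we answer these questions, and the answers are opposite to those
for tori.
\begin{itemize}
\item For $g\ge3$ the spectrum determines the Riemann surface, the line bundles
and both potentials, up to gauge and duality (Theorem \ref{torelli}). A generic
surface in $\R^3$ or $\R^4$ is determined by it up to similarity
(Corollary \ref{shape}).
\item A conformal transformation changes the spectrum according to a polynomial
law of degree $2g-2$ (Theorem \ref{cov}). For $g=1$ this is conformal invariance.
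For $g\ge2$ invariance always fails, and the polynomials determine the surface
(Theorem \ref{complete}).
\item For $g\ge2$ every deformation with a Lax pair, of any order, is trivial
(Theorem \ref{nolax}).
\end{itemize}
The surfaces are assumed to have normal Euler number zero. This is automatic in
$\R^3$, in $\R^{3,1}$, and for embedded surfaces in $\R^4$. There are no closed
spacelike surfaces in $\R^{2,2}$, but Theorems \ref{torelli} and \ref{nolax} hold
for arbitrary complex $p,q$ and so cover that reduction as well.

The reason for the change at genus two is that holomorphic differentials acquire
zeros. At large multipliers the spectrum is close to two intersecting theta
divisors, whose intersection is opened into a thin neck. The size of the neck is
a product of two oscillatory integrals, and these concentrate at the zeros of a
holomorphic differential. The description by necks is familiar for tori
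\cite{Kr,S,BPP}. The recovery of a potential at the critical points of a
holomorphic phase is Bukhgeim's idea in the Calder\'on problem \cite{Bu}, carried
over to Dirac systems on bordered Riemann surfaces in \cite{GTz,AGTU}. Here there
are no boundary data, and only the product of the two integrals is visible. We
separate its terms by Abel's theorem.

\section{Weierstrass representation of closed surfaces}

Let $\Sigma$ be a compact connected Riemann surface of genus $g$ with canonical
bundle $K$. Let $L,M$ be holomorphic line bundles. For smooth potentials
$p\in\Gamma(K\bar ML^{-1})$ and $q\in\Gamma(\bar KL\bar M^{-1})$ put
\begin{equation}\label{D}
D(\vp,\psi)=(\db\vp-q\psi,\ \partial\psi-p\vp),\qquad
\vp\in\Gamma(L),\quad \psi\in\Gamma(\bar M).
\end{equation}
This is the global form of (\ref{sys}). The density $\mu=pq\,dx\,dy$ is globally
defined. We call $D$ a \emph{Dirac operator} if $\deg L=\deg M=g-1$. Both
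diagonal entries then have index zero.

We write $D\cong\tilde D$ if holomorphic isomorphisms of the bundles identify the
potentials. Thus $(p,q)$ and $(cp,c^{-1}q)$ give isomorphic operators for
$c\in\C^*$. Reversing the orientation of $\Sigma$ only interchanges the roles of
$\vp$ and $\psi$, and we regard the result as the same operator.

The \emph{spectrum} $\Spec D$ is the set of characters
$h:H_1(\Sigma,\Z)\to\C^*$ for which $D$ has a nonzero solution with multiplier
$h$. The \emph{dual} operator $D^\vee$ corresponds to the system
\begin{equation}\label{dual}
\db\vp^\vee=p\psi^\vee,\qquad \partial\psi^\vee=q\vp^\vee,\qquad
\vp^\vee\in\Gamma(KL^{-1}),\quad \psi^\vee\in\Gamma(\bar K\bar M^{-1}).
\end{equation}
Up to signs it is the transpose of $D$. Since the index is zero,
$\Spec D^\vee=(\Spec D)^{-1}$.

We realize the ambient space $\E$ inside the complex $2\times2$ matrices, with
the quadratic form $\det$. The quaternions give $\R^4$, and the anti-Hermitian
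matrices give $\R^{3,1}$. Let $X:\Sigma\to\E$ be a spacelike conformal immersion
with normal Euler number $e$. The following is a matrix version of the
representations of \cite{K2,PP,T2}.

\begin{proposition}\label{weier}
There is an operator (\ref{D}) with $\deg L=\deg M=g-1\pm e/2$ such that
\begin{equation}\label{dX}
dX=\vp^\vee\vp\,dz+\psi^\vee\psi\,d\bar z .
\end{equation}
Here the rows $\vp,\psi$ consist of two pointwise independent solutions of
(\ref{sys}), and the columns $\vp^\vee,\psi^\vee$ consist of two pointwise
independent solutions of (\ref{dual}). One has $\vec H^2dS=-4\mu$. The solutions
of $D$ are the pairs $(\vp\lambda,\psi\lambda)$, where $\lambda$ is a
$\C^2$-valued solution of
\begin{equation}\label{lam}
dX\wedge d\lambda=0 .
\end{equation}
\end{proposition}

\begin{proof}
By conformality $X_z$ and $X_{\bar z}$ have rank one, and their sum is
invertible. Let $\vp$ and $\psi$ be the projections of $\C^2$ onto
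$L=\C^2/\ker X_z$ and $\bar M=\C^2/\ker X_{\bar z}$. Then (\ref{dX}) defines
$\vp^\vee,\psi^\vee$. The rows $\vp,\psi$ are independent, and so are the columns
$\vp^\vee,\psi^\vee$. In particular $L\bar M$ is topologically trivial, so
$\deg L=\deg M$.

There is a unique $\db$-operator on $L$ for which $\db\vp$ is a multiple of
$\psi$, and a unique $\partial$-operator on $\bar M$ for which $\partial\psi$ is
a multiple of $\vp$. This defines $q$ and $p$. Closedness of (\ref{dX}) then
gives (\ref{dual}).

The matrices $\vp^\vee\psi$ and $\psi^\vee\vp$ span the two null lines of the
complexified normal bundle. The first line has degree $2\deg L-(2g-2)$, and this
must be $\pm e$. The formula for $\vec H^2$ follows by taking the determinant of
$X_{z\bar z}=p\psi^\vee\vp+q\vp^\vee\psi$. Finally,
$D(\vp\lambda,\psi\lambda)=(\vp\lambda_{\bar z},\psi\lambda_z)$, while
$dX\wedge d\lambda=(\vp^\vee\vp\lambda_{\bar z}-\psi^\vee\psi\lambda_z)\,
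dz\wedge d\bar z$.
\end{proof}

From now on a \emph{closed surface} is such an immersion with $e=0$, and
$\Spec X=\Spec D$. Equation (\ref{lam}) defines this set without any choice of
gauge. The transposed matrix $X^T$ is a congruent surface, and its operator is
$D^\vee$.

\section{The spectrum at large multipliers}

Let $g\ge2$ and let $V$ be the space of holomorphic differentials, so that
$H^1(\Sigma,\C)=V\oplus\bar V$. Every character is $\exp\oint(a+b)$ with $a\in V$,
$b\in\bar V$. The preimage $S\subset V\oplus\bar V$ of $\Spec D$ is the set of
$(a,b)$ for which
\[
\begin{pmatrix}\db+b&-q\\-p&\partial+a\end{pmatrix}
\]
has a single-valued nonzero solution. Let $\Lambda\subset V$ be the lattice of
those $\gamma$ for which $\gamma-\bar\gamma$ has periods in $2\pi i\Z$. For
$\gamma\in\Lambda$ the function
\[
e_\gamma(x)=\exp\int_{x_0}^x(\gamma-\bar\gamma)
\]
is single-valued and has modulus one. The set $S$ is invariant under translation
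by $(\gamma,-\bar\gamma)$. Multiplying $\psi$ by $e_\gamma$ shows that
$(a+\gamma,b)\in S$ exactly when
\begin{equation}\label{Dg}
D_\gamma=\begin{pmatrix}\db+b&-q\bar e_\gamma\\-pe_\gamma&\partial+a\end{pmatrix}
\end{equation}
has a kernel.

For $p=q=0$ the spectrum lifts to
\[
S_0=(V\times\Theta_L)\cup(\Theta_M\times\bar V).
\]
Here $\Theta_L$ is the set of $b$ for which $\db+b$ has a kernel on $L$, and
$\Theta_M$ is the set of $a$ for which $\partial+a$ has a kernel on $\bar M$.
Thus $\Theta_L$ is the lift of the theta divisor $W_{g-1}-L$ in
$\operatorname{Pic}^0\Sigma=\bar V/\bar\Lambda$, and $\Theta_M$ is the conjugate
of the corresponding set for $M$. The set $S_0$ is periodic under the full
lattice $\Lambda\times\bar\Lambda$.

We use the following classical facts \cite{GH,Mi}. The theta divisor is
irreducible, its Gauss map is dominant, and no nonzero translation preserves it.
By Torelli's theorem, an isomorphism of Jacobians which preserves the theta
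divisors up to translation is, up to sign, induced by a biholomorphic map. An
automorphism of $\Sigma$ which acts on homology as $1$ is the identity, and one
which acts as $-1$ is the hyperelliptic involution.

\begin{lemma}\label{osc}
{\rm(i)} As $\gamma\to\infty$ in $\Lambda$, $e_\gamma\to0$ weakly-$*$ in
$L^\infty$.

{\rm(ii)} Let $\omega\in V$ have simple zeros $x_1,\dots,x_{2g-2}$. There are
sequences $R\to\infty$ and $\gamma\in\Lambda$ with $\gamma/R\to\omega$ along which
\begin{equation}\label{Hm1}
\|e_\gamma^{\pm1}f\|_{H^{-1}}\le CR^{-3/4}\|f\|_{W^{1,4}}
\end{equation}
for sections $f$ of any fixed bundle, and
\begin{equation}\label{I}
R\int e_\gamma f\to I(f)=\sum_jc_jf(x_j),\qquad
R\int\bar e_\gamma f\to\bar I(f)=\sum_j\bar c_jf(x_j)
\end{equation}
for smooth densities $f$, uniformly on bounded subsets of $C^\infty$. In a local
coordinate, $|c_j|=\pi/|\omega'(x_j)|$.
\end{lemma}

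\begin{proof}
(i) We may assume that $\gamma/|\gamma|$ converges. For smooth test functions
supported away from the zeros of the limit, integrate by parts. Such functions
are dense in $L^1$.

(ii) Let $\gamma$ be a lattice point nearest to $R\omega$. Locally
$e_\gamma=e^{iR\theta}$ with $d\theta=2\operatorname{Im}\gamma/R$. The critical
points of $\theta$ are the zeros of $\gamma$. They are nondegenerate saddles and
tend to the $x_j$. Pass to a subsequence along which the values of $e_\gamma$ at
these points converge. Then (\ref{I}) is the stationary phase formula
\cite[\S7.7]{Ho}.

Let $d$ be the distance to the zeros of $\gamma$ and
$Y=\nabla\theta/|\nabla\theta|^2$. Then $|Y|\le C/d$ and $|\nabla Y|\le C/d^2$.
Let $\rho$ be a standard cut-off, equal to $1$ for $d\le R^{-1/2}$ and to $0$ for
$d\ge2R^{-1/2}$. In a trivialization,
\[
e_\gamma f=\rho e_\gamma f
+\frac1{iR}\operatorname{div}\big(e_\gamma(1-\rho)fY\big)
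-\frac{e_\gamma}{iR}\operatorname{div}\big((1-\rho)fY\big).
\]
On the set $d\ge R^{-1/2}$ one has $\|d^{-1}\|_{L^2}\le C\sqrt{\log R}$ and
$\|d^{-2}\|_{L^{4/3}}\le CR^{1/4}$. Hence the first and third terms are at most
$CR^{-3/4}\|f\|_{W^{1,4}}$ in $L^{4/3}\subset H^{-1}$. The second is at most
$CR^{-1}\sqrt{\log R}\,\|f\|_\infty$ in $H^{-1}$. The same argument applies to
$\bar e_\gamma$.
\end{proof}

We shall twice use an elementary reduction. Let $P$ be an elliptic operator of
index zero. Choose a map $\sigma$ from $\C^k$ to smooth sections, and a map
$\ell$ to $\C^k$ given by integration against smooth sections, so that
$P+\sigma\ell$ is invertible. One can take $k=\dim\ker P$. With
$G=(P+\sigma\ell)^{-1}$ and $Z=1-\ell G\sigma$ one has
\begin{equation}\label{red}
PG\sigma=\sigma Z,\qquad \ell GP=Z\ell .
\end{equation}
The map $\ell$ identifies $\ker P$ with $\ker Z$.

\begin{proposition}\label{asym}
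Let $\nu_n\in\Lambda\times\bar\Lambda$ be classes whose real parts tend to
infinity. Then $S-\nu_n\to S_0$: every limit of points of these sets lies in
$S_0$, and every point of $S_0$ is such a limit.
\end{proposition}

\begin{proof}
By the periodicity of $S$ we may take $\nu_n=(\gamma,0)$ with $\gamma\to\infty$.
Fix $(a_0,b_0)$. Choose $\sigma,\ell$ for $\db+b_0$ and $\sigma',\ell'$ for
$\partial+a_0$. For $(a,b)$ in a small closed neighbourhood $U$ of $(a_0,b_0)$ put
\[
G=(\db+b+\sigma\ell)^{-1},\qquad G'=(\partial+a+\sigma'\ell')^{-1}.
\]
These operators map $L^4$ boundedly to $W^{1,4}$ and depend holomorphically on
$(a,b)$. The unit ball of $W^{1,4}$ is precompact in $L^4$, and $G,G'$ are
compact on $L^4$. By Lemma \ref{osc}(i), the operators $G'pe_\gamma$ and
$Gq\bar e_\gamma$ therefore tend to zero in norm from $W^{1,4}$ to $L^4$,
uniformly on $U$. Hence
\[
T=Gq\bar e_\gamma G'pe_\gamma,\qquad T'=G'pe_\gamma Gq\bar e_\gamma
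\]
tend to zero in norm on $W^{1,4}$. So for large $\gamma$ the reduction applies to
(\ref{Dg}). It gives a holomorphic block matrix $Z$ with
\begin{equation}\label{Z}
\begin{aligned}
Z_{11}&=1-\ell(1-T)^{-1}G\sigma,&
Z_{12}&=-\ell Gq\bar e_\gamma(1-T')^{-1}G'\sigma',\\
Z_{21}&=-\ell'G'pe_\gamma(1-T)^{-1}G\sigma,&
Z_{22}&=1-\ell'(1-T')^{-1}G'\sigma'.
\end{aligned}
\end{equation}
In $U$ the set $S-(\gamma,0)$ is the zero set of $\det Z$. Uniformly on $U$,
\[
\det Z\to u(b)v(a),\qquad u=\det(1-\ell G\sigma),\quad v=\det(1-\ell'G'\sigma').
\]
The zero set of $uv$ is $S_0\cap U$, and $uv\not\equiv0$. Hurwitz's theorem
completes the proof.
\end{proof}

Call $(a_0,b_0)$ a \emph{simple crossing} if both $\db+b_0$ and $\partial+a_0$
have one-dimensional kernels. There are then nonzero sections $s,s^\vee,w,w^\vee$
of $L$, $KL^{-1}$, $\bar M$, $\bar K\bar M^{-1}$, unique up to scale, with
\[
(\db+b_0)s=0,\quad(\db-b_0)s^\vee=0,\quad
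(\partial+a_0)w=0,\quad(\partial-a_0)w^\vee=0 .
\]
The next statement says that the spectrum knows the size of the neck near a
simple crossing.

\begin{proposition}\label{neck}
Let $D,\tilde D$ be Dirac operators with the same $\Sigma,L,M$, whose spectra
coincide outside a compact set. Let $I$ be as in Lemma \ref{osc}. Then at every
simple crossing
\begin{equation}\label{key}
I(p\,s\,w^\vee)\,\bar I(q\,s^\vee w)
=I(\tilde p\,s\,w^\vee)\,\bar I(\tilde q\,s^\vee w).
\end{equation}
\end{proposition}

\begin{proof}
Let $\gamma$ run through the sequence of Lemma \ref{osc}(ii). Use the same
rank-one corrections for both operators, so that $Z,\tilde Z$ are $2\times2$
matrices.

By (\ref{red}), at $(a_0,b_0)$ we may take $G\sigma=s$ and $G'\sigma'=w$, and the
functionals $\ell G$, $\ell'G'$ are integration against $s^\vee$, $w^\vee$. We
use the same letters for these smooth sections at nearby points $(a,b)$. The
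differential of $u$ at $b_0$ is $\dot b\mapsto\int ss^\vee\dot b$. It is nonzero,
because $ss^\vee$ is a nonzero holomorphic differential. Similarly $dv\ne0$.

Put $f=(1-T)^{-1}s$. This section is bounded in $W^{1,4}$, and $f=s+Tf$. By
(\ref{Z}),
\[
-Z_{21}=\int e_\gamma\,p\,s\,w^\vee
+\int G^T(e_\gamma pw^\vee)\;q\bar e_\gamma\;G'(e_\gamma pf).
\]
The transpose $G^T$ and $G'$ are bounded from $H^{-1}$ to $L^2$. By (\ref{Hm1})
the last integral is $O(R^{-3/2})$. Treating $Z_{12}$ in the same way, we get,
uniformly on $U$,
\begin{equation}\label{born}
R^2Z_{12}Z_{21}\to I(p\,s\,w^\vee)\,\bar I(q\,s^\vee w).
\end{equation}
The same holds for $\tilde Z$.

Restrict now to a complex plane through $(a_0,b_0)$ on which $u,v$ are local
coordinates. Write $u=\zeta+\xi/2$, $v=\zeta-\xi/2$, and work in a small bidisc
$|\zeta|,|\xi|\le\delta$. The functions $F=\det Z$ and $\tilde F=\det\tilde Z$
tend to $\zeta^2-\xi^2/4$, and for large $R$ they have the same zero set. By
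Rouch\'e's theorem each has exactly two zeros in $|\zeta|<\delta$ for fixed
$\xi$, counted with multiplicity. The multiplicities therefore agree. Cauchy's
formula on $|\zeta|=\delta$ shows that $\tilde F=mF$, where $m$ is holomorphic in
the bidisc and $m\to1$ uniformly.

Since $(Z_{11},Z_{22})\to(u,v)$, there are points $z_R\to0$ at which
$Z_{11}=Z_{22}=0$. By (\ref{born}) and Cauchy's estimates, $F$ and $dF$ are
$O(R^{-2})$ at $z_R$. Hence so is $d\tilde F$. But
\[
d\tilde F=\tilde Z_{11}\,d\tilde Z_{22}+\tilde Z_{22}\,d\tilde Z_{11}+O(R^{-2}),
\]
and $d\tilde Z_{11},d\tilde Z_{22}$ tend to the independent forms $du,dv$. Thus
$\tilde Z_{11}$ and $\tilde Z_{22}$ are $O(R^{-2})$ at $z_R$. At this point the
equation $\tilde F=mF$ reads
\[
\tilde Z_{12}\tilde Z_{21}=mZ_{12}Z_{21}+O(R^{-4}).
\]
Multiplying by $R^2$ and using (\ref{born}) gives (\ref{key}).
\end{proof}

\section{Reconstruction from the spectrum}

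An isomorphism $\kappa:H_1(\Sigma,\Z)\to H_1(\tilde\Sigma,\Z)$ identifies the
character groups of two surfaces. We say that $D$ and $\tilde D$ are
\emph{isospectral} if some $\kappa$ identifies their spectra outside compact
sets. We do not assume that $\kappa$ preserves the intersection form. A conformal
diffeomorphism may be holomorphic or antiholomorphic.

\begin{theorem}\label{torelli}
Let $D$ and $\tilde D$ be isospectral Dirac operators on surfaces of genus
$g\ge3$, and let $p\not\equiv0$, $q\not\equiv0$. Then there is a conformal
diffeomorphism $\chi:\Sigma\to\tilde\Sigma$ such that either
\[
\chi_*=\kappa,\quad\chi^*\tilde D\cong D,\qquad\text{or}\qquad
\chi_*=-\kappa,\quad\chi^*\tilde D\cong D^\vee .
\]
\end{theorem}

Both alternatives do give equal spectra. The assumption on the potentials is
needed, since for $p\equiv0$ the spectrum does not depend on $q$.

\begin{proof}
Steps 1 and 2 hold for all $g\ge2$ and all potentials.

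\emph{Step 1. The Riemann surface and the bundles.} Identify the cohomology
groups by $\kappa$. Choose $\nu_n\in\Lambda\times\bar\Lambda$ with real parts
tending to infinity, such that $\nu_n$ converges to some $\nu$ modulo the
corresponding lattice of $\tilde\Sigma$. On any fixed ball the sets $S-\nu_n$ and
$\tilde S-\nu_n$ coincide for large $n$. By Proposition \ref{asym},
\[
S_0=\tilde S_0-\nu .
\]

Take a small open piece of the smooth part of this hypersurface which lies in
$\tilde V\times\Theta_{\tilde L}-\nu$. The theta divisor is irreducible with
dominant Gauss map, so the tangent hyperplanes along this piece intersect exactly
in $\tilde V$. Viewed as a piece of $S_0$, it has $V$ or $\bar V$ as this
intersection. After reversing the orientation of $\tilde\Sigma$ if necessary, we
have $\tilde V=V$.

The two lattices now coincide, so $S_0=\tilde S_0$. Since $\Theta_L$ is the set
of $b$ with $V\times\{b\}\subset S_0$, we get $\Theta_L=\Theta_{\tilde L}$.
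Likewise $\Theta_M=\Theta_{\tilde M}$. By Torelli's theorem there is a
biholomorphic $\chi$ with $\chi_*=\pm\kappa$. Replace $\tilde D$ by
$\chi^*\tilde D$ or by $\chi^*\tilde D^\vee$ according to the sign. Then
$\tilde\Sigma=\Sigma$ and $\kappa=1$. The equality of the theta divisors, applied
to the new pair, gives $\tilde L\cong L$ and $\tilde M\cong M$. We identify these
bundles, and Proposition \ref{neck} applies.

\emph{Step 2. Separation of the terms.} Fix $\omega$ with simple zeros $x_j$.
There is a simple crossing at which $s,s^\vee,w,w^\vee$ vanish at none of the
$x_j$. Indeed, the divisor of $s$ is a generic effective divisor of degree $g-1$
when $b_0$ is generic in $\Theta_L$. The same is true of the other three
sections.

For $\beta\in\Lambda$ the point $(a_0,b_0+\bar\beta)$ is again a simple crossing.
Its sections are $e_\beta s$, $e_\beta^{-1}s^\vee$, $w$, $w^\vee$. The constants
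$c_j$ do not depend on the crossing. So (\ref{key}) gives, for all
$\beta\in\Lambda$,
\begin{equation}\label{char}
\sum_{j,k}C_{jk}\big[p(x_j)q(x_k)-\tilde p(x_j)\tilde q(x_k)\big]
\frac{e_\beta(x_j)}{e_\beta(x_k)}=0,
\end{equation}
where $C_{jk}=c_j\bar c_k\,(sw^\vee)(x_j)\,(s^\vee w)(x_k)\ne0$.

A divisor $\sum n_iy_i$ of degree zero defines the character
$\beta\mapsto\prod e_\beta(y_i)^{n_i}$ of $\Lambda$. The lattice $\Lambda$ is
dual to the period lattice. By Abel's theorem the character is therefore trivial
exactly when the divisor is principal. Distinct characters are linearly
independent. Hence (\ref{char}) splits according to the linear equivalence class
of $x_j-x_k$.

\emph{Step 3. Non-hyperelliptic surfaces.} For $g\ge3$ any two distinct points
are zeros of some nonzero holomorphic differential. A generic small perturbation
of it has simple zeros, two of them near the given points. So the pairs
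$(x_j,x_k)$ with $j\ne k$ are dense in $\Sigma\times\Sigma$ as $\omega$ varies.

Suppose that $j\ne k$ and $x_j-x_k\sim x_l-x_m$. Then $x_j+x_m\sim x_k+x_l$. If
$\Sigma$ is not hyperelliptic, these two divisors are equal, so $(l,m)=(j,k)$.
The bracket in (\ref{char}) therefore vanishes, and by continuity
\begin{equation}\label{tensor}
p(x)q(y)=\tilde p(x)\tilde q(y)\qquad\text{for all }x,y\in\Sigma .
\end{equation}
It follows that $\tilde p=cp$ and $\tilde q=c^{-1}q$ with a constant $c$.

\emph{Step 4. Hyperelliptic surfaces.} Let $\iota$ be the hyperelliptic
involution, and take a fixed point of $\iota$ as $x_0$. Then $\iota^*=-1$ on $V$
and $\iota^*e_\gamma=\bar e_\gamma$, so $\bar I(f)=I(\iota^*f)$. Since
$L\otimes\iota^*L\cong K\cong M\otimes\iota^*M$, the operator $\iota^*D^\vee$ can
be written on the bundles $L,M$. It has the same spectrum as $D$. Its first
potential is $r=\iota^*q$, regarded as a section of the same bundle as $p$. Put
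also $\tilde r=\iota^*\tilde q$.

The sections $\iota^*s^\vee$ and $\iota^*w$ solve the same equations as $s$ and
$w^\vee$, so they are multiples of them. Thus (\ref{key}) becomes
\[
I(p\,s\,w^\vee)\,I(r\,s\,w^\vee)=I(\tilde p\,s\,w^\vee)\,I(\tilde r\,s\,w^\vee).
\]
We argue as in Step 2. The term with indices $j,k$ now carries the character of
$x_j+x_k-2x_0$. If $x_k\ne\iota x_j$, no other effective divisor is equivalent to
$x_j+x_k$. By the density noted in Step 3,
\begin{equation}\label{sym}
p(x)r(y)+r(x)p(y)=\tilde p(x)\tilde r(y)+\tilde r(x)\tilde p(y)
\qquad\text{for all }x,y\in\Sigma .
\end{equation}
This says that $p\cdot r=\tilde p\cdot\tilde r$ in the symmetric algebra of the
space of sections. By unique factorization, $\tilde p$ is a nonzero multiple of
$p$ or of $r$.

In the first case (\ref{sym}) gives $\tilde p=cp$, $\tilde q=c^{-1}q$, so
$\tilde D\cong D$. In the second case the same argument, applied to the pair
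$\iota^*D^\vee$, $\tilde D$, gives $\tilde D\cong\iota^*D^\vee$. Replacing $\chi$
by $\chi\circ\iota$ then gives the assertion.
\end{proof}

Part of this information survives in genus two.

\begin{proposition}\label{dens}
Let $D,\tilde D$ be isospectral Dirac operators in genus $g\ge2$. Then there is a
conformal diffeomorphism $\chi$ with $\chi_*=\pm\kappa$. The density
$\mu-\chi^*\tilde\mu$ is zero if $\Sigma$ is not hyperelliptic, and is odd under
$\iota$ if $\Sigma$ is hyperelliptic. In particular, the spectrum determines $W$.
\end{proposition}

\begin{proof}
The map $\chi$ comes from Step 1. For $g\ge3$ use Theorem \ref{torelli}. If one
of $p,q$ vanishes identically, then (\ref{tensor}) or (\ref{sym}) shows that
$\mu=\tilde\mu=0$.

For $g=2$ the zeros of $\omega$ are $x$ and $\iota x$, where $x$ is any point
not fixed by $\iota$. The trivial character in (\ref{char}) gives
\[
C_{11}(pq-\tilde p\tilde q)(x)+C_{22}(pq-\tilde p\tilde q)(\iota x)=0 .
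\]
Use a coordinate $z$ at $x$ and the coordinate $z\circ\iota$ at $\iota x$. The
forms $\omega$, $ss^\vee$ and $ww^\vee$ are odd under $\iota$, so
$C_{11}=C_{22}$.
\end{proof}

For a closed surface the constant solutions of (\ref{lam}) show that
$\dim\ker D\ge2$. In $\R^4$ the potentials are nonzero, because $W>0$.

\begin{corollary}\label{shape}
Let $X$ be a closed surface of genus $g\ge3$ in $\E$ with $p,q\not\equiv0$ and
$\dim\ker D=2$. Then every closed surface in $\E$ isospectral to $X$ is obtained
from $X$ by a similarity and a reparametrization. The hypothesis holds on an open
dense set of closed surfaces in $\R^4$, and also in $\R^3$, in the $C^\infty$
topology.
\end{corollary}

\begin{proof}
Let $\tilde X$ be isospectral to $X$. After a reparametrization, and possibly a
transposition, $\tilde D=D$. The kernels of $D$ and $D^\vee$ are two-dimensional,
so (\ref{dX}) gives $d\tilde X=A\,dX\,B$ with constant invertible matrices $A,B$.
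The map $Y\mapsto AYB$ sends the real span of the values of $dX$ into $\E$ and
multiplies the metric by a positive constant. By Witt's theorem its restriction
to this span extends to a similarity of $\E$.

Now let $\E=\R^4$. The operator $\lambda\mapsto dX\wedge d\lambda$ is elliptic of
index zero and depends linearly on $X$. The dimension of its kernel is upper
semicontinuous, hence locally constant on an open dense set. Suppose that it
exceeds $2$ at a point $X$ of this set. Then there are nonconstant
quaternion-valued functions $\lambda,\lambda^\vee$ with $dX\wedge d\lambda=0$ and
$d\lambda^\vee\wedge dX=0$. They represent elements of the kernel and of the
cokernel.

Differentiating the kernel along $X+\varepsilon Y$ gives
$\int\lambda^\vee dY\wedge d\lambda=0$ for all $Y$. Therefore
$d\lambda^\vee\wedge Y\,d\lambda=0$ at each point, for every constant $Y$. We
have $\lambda_y=N_1\lambda_x$ and $\lambda^\vee_y=\lambda^\vee_xN_2$, where
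$N_1=X_x^{-1}X_y$ and $N_2=X_yX_x^{-1}$ are unit imaginary quaternions. Hence
\[
\lambda^\vee_x\,(YN_1-N_2Y)\,\lambda_x=0 .
\]
The middle factor is nonzero for some $Y$. For $X$ in
$\R^3=\operatorname{Im}\mathbb H$ one has $N_2=-N_1$, and $Y=N_1\in\R^3$ is such
a choice. So at each point $d\lambda$ or $d\lambda^\vee$ vanishes, and one of
$\lambda,\lambda^\vee$ is constant on an open set. This contradicts unique
continuation for the Dirac equation \cite{Ar}.
\end{proof}

\section{Conformal transformations}

The conformal transformations of $\E$ connected to the identity are of the form
\[
\mathcal T(X)=(T_{11}X+T_{12})(T_{21}X+T_{22})^{-1}
\]
with an invertible $4\times4$ block matrix $(T_{ij})$. The six $2\times2$ minors
of its lower half $T_2=(T_{21}\ T_{22})$ are the homogeneous coordinates of the
point which is sent to infinity.

\begin{theorem}\label{cov}
Let $X$ be a closed surface of genus $g\ge1$, and let $h\ne1$ be a character.
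There is a homogeneous polynomial $F_h$ of degree $2g-2$ in the minors of $T_2$,
possibly zero, such that
\[
h\in\Spec\mathcal T(X)\iff F_h(T_2)=0
\]
whenever $T_{21}X+T_{22}$ is invertible on $\Sigma$.
\end{theorem}

The trivial character always belongs to the spectrum. So for $g=1$ the theorem
says that the spectral curve is conformally invariant. This is the spectral form
of the conjecture of \cite{K2}. In the Euclidean case it is due to
\cite{GS,GT,BLPP}, and the proof below extends the prolongation argument of
\cite{BLPP}.

\begin{proof}
Let $\mathcal K_h(X)$ be the space of closed $\C^4$-valued one-forms with
multiplier $h$ which have the form
\[
\eta=\begin{pmatrix}X\alpha\\ \alpha\end{pmatrix}.
\]
The conditions on the $\C^2$-valued form $\alpha$ are $d\alpha=0$ and
$dX\wedge\alpha=0$. By (\ref{dX}) the second condition means that
$\psi\alpha^{1,0}=0$ and $\vp\alpha^{0,1}=0$. Since $\ker\psi\cong L$ and
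$\ker\vp\cong\bar M$, such forms $\alpha$ are the sections of
$KL\oplus\bar K\bar M$. On them $d$ is an elliptic operator with diagonal
principal part $(\db,-\partial)$. Its index is $2(2g-2)$, so
$\dim\mathcal K_h(X)\ge4g-4$.

Multiplication by $(T_{ij})$ maps $\mathcal K_h(X)$ isomorphically onto
$\mathcal K_h(\mathcal T(X))$. The lower half of the image of $\eta$ is
$T_2\eta$. As $h\ne1$, a nonzero function with multiplier $h$ is not constant. By
(\ref{lam}), $h$ lies in $\Spec\mathcal T(X)$ exactly when $T_2\eta$ is exact for
some $\eta\ne0$. In other words, the map
\[
\mathcal K_h(X)\to H^1(\Sigma,h)\otimes\C^2,\qquad\eta\mapsto[T_2\eta]
\]
must have a kernel. Here $H^1(\Sigma,h)$ is the twisted de Rham cohomology, and
its dimension is $2g-2$.

If $\dim\mathcal K_h(X)>4g-4$, put $F_h=0$. Otherwise let $F_h$ be the
determinant of this map. It is a polynomial in $T_2$, and
$F_h(AT_2)=(\det A)^{2g-2}F_h(T_2)$ for $2\times2$ matrices $A$. By the first
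fundamental theorem of invariant theory it is a form of degree $2g-2$ in the
minors.
\end{proof}

Thus each multiplier gives an algebraic condition on the point sent to infinity,
and these conditions move with the surface under the conformal group. For $g\ge2$
they lose no information. Write $X_P=(X-P)^{-1}$ for the inverted surface, where
$P\in\E$ and $\det(X-P)\ne0$ on $\Sigma$.

\begin{theorem}\label{complete}
Let $X,\tilde X$ be closed surfaces of genus $g\ge2$ in $\E$. Suppose that one
isomorphism $\kappa$ identifies $\Spec X$ with $\Spec\tilde X$, and $\Spec X_P$
with $\Spec\tilde X_P$ for all $P$ in a nonempty open subset of $\E$. Then
$X(\Sigma)=\tilde X(\tilde\Sigma)$.
\end{theorem}

\begin{proof}
The surface $X_P$ has the same conformal structure and the same bundles as $X$.
Its Weierstrass data are $\vp X_P$, $\psi X_P$, $-X_P\vp^\vee$, $-X_P\psi^\vee$,
with potentials
\[
p_P=p-\psi X_P\vp^\vee,\qquad q_P=q-\vp X_P\psi^\vee .
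\]
Differentiating $\partial_z\log\det(X-P)=\vp X_P\vp^\vee$ with the help of
(\ref{sys}) and (\ref{dual}) gives
\begin{equation}\label{inv}
p_Pq_P=pq-\partial_z\partial_{\bar z}\log|\det(X-P)| .
\end{equation}

Apply Proposition \ref{dens} to $X,\tilde X$ and to $X_P,\tilde X_P$. The
condition $\chi_*=\pm\kappa$ determines $\chi$ up to the hyperelliptic
involution. So one $\chi$ serves for all $P$, and we use it to identify the
surfaces. Put
\[
N_x(P)=\det(X(x)-P)\quad\text{or}\quad
N_x(P)=\det(X(x)-P)\det(X(\iota x)-P)
\]
in the non-hyperelliptic and hyperelliptic cases respectively. Define
$\tilde N_x$ in the same way. By (\ref{inv}), $\log|\tilde N_x(P)/N_x(P)|$ is
harmonic in $x$, hence constant. Therefore
\[
N_x\tilde N_y=\tilde N_xN_y\qquad(x,y\in\Sigma)
\]
as polynomials in $P$.

The polynomials $\det(A-P)$ are irreducible, and they are not proportional for
distinct $A$. The fibres of $X$ are finite, so for each $x$ there is a $y$ with
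$N_y$ coprime to $N_x$. Then $N_x$ divides $\tilde N_x$. These polynomials have
the same leading term, so they are equal. Thus $\tilde X(x)=X(x)$ in the first
case, and $\{\tilde X(x),\tilde X(\iota x)\}=\{X(x),X(\iota x)\}$ in the second.
\end{proof}

\begin{corollary}
No closed surface of genus $g\ge2$ has a conformally invariant spectrum.
\end{corollary}

Indeed, suppose that $\Spec X_P=\Spec X$ for an open set of $P$. Then Theorem
\ref{complete} applies to $X$ and a small translate of $X$. But a compact set is
not invariant under a translation.

\section{Integrable deformations}

The DS deformations arise from the compatibility of $Du=0$ with an evolution
equation $u_t=Au$. In operator form this is
\begin{equation}\label{lax}
\frac{dD_t}{dt}=B_tD_t-D_tA_t
\end{equation}
(see \cite{K2,T2}). We consider the most general equation of this type. The
complex structure, the bundles and the potentials depend smoothly on $t$ in an
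interval containing $0$. The underlying smooth bundles are identified with fixed
ones. The operators $A_t,B_t$ are differential operators of any order with smooth
coefficients. These coefficients may depend on $D_t$ in any way, local or not.

\begin{theorem}\label{nolax}
Let a family of Dirac operators on a closed surface of genus $g\ge2$ satisfy
(\ref{lax}), and let $p,q\not\equiv0$ at $t=0$. Then for every $t$ there is a
biholomorphic map $\chi_t$ with $\chi_t^*D_t\cong D_0$.
\end{theorem}

\begin{proof}
We first show that the spectrum is conserved. Fix a character $h$. Differential
operators act on sections with multiplier $h$, and (\ref{lax}) holds for these
sections too. Near any $t_0$ apply (\ref{red}) to $D_t$, with $\sigma,\ell$
independent of $t$. Then
\[
\frac{dZ}{dt}=\ell G\frac{dD_t}{dt}G\sigma
=(\ell GB_t\sigma)Z-Z(\ell A_tG\sigma).
\]
So $\det Z$ satisfies a linear homogeneous differential equation. It vanishes for
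all $t$ near $t_0$ or for none. Hence $\Spec D_t$ is constant. The same argument
applies to the pull-backs of $D_t$ to any finite unramified cover.

Let $g\ge3$ and apply Theorem \ref{torelli} with $\kappa=1$. The map $\chi$ is
holomorphic, because it preserves the intersection form. So each $D_t$ is
equivalent to $D_0$ or $D_0^\vee$ by a biholomorphic map.

Let $g=2$. Pass to an unramified double cover, which has genus three. Denote its
deck involution by $\delta$ and its sign character by $\epsilon$. Theorem
\ref{torelli} gives a biholomorphic map of the covers which acts on homology as
$\pm1$. Its commutator with $\delta$ acts trivially on homology, and so is the
identity. The map therefore descends to the base. Let $J$ be the resulting
isomorphism of the pulled-back operators. Since the potentials are nonzero, every
automorphism of these operators is a scalar, so $\delta^*J=\pm J$. Consequently
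$D_t$ is equivalent to one of $D_0$, $D_0^\vee$, $D_0\otimes\epsilon$,
$D_0^\vee\otimes\epsilon$.

In both cases only finitely many equivalence classes occur, and their potentials
are nonzero. It remains to show that the set of $t$ belonging to the class of a
fixed operator $D_*$ is closed. Let $t_n\to t$ and
$\chi_n^*D_{t_n}\cong D_*$. The $\chi_n$ are isometries of hyperbolic metrics,
and these metrics converge smoothly. So a subsequence of the $\chi_n$ converges
smoothly. Normalize the holomorphic isomorphisms of the line bundles in $L^2$. By
elliptic estimates a further subsequence converges to nonzero holomorphic maps,
which are isomorphisms because the degrees agree. Under these identifications the
potentials of $\chi_n^*D_{t_n}$ are $(c_np_*,c_n^{-1}q_*)$, and both converge.
Hence $c_n$ has a finite nonzero limit, and $D_t$ is equivalent to $D_*$.

An interval is not a finite union of two or more disjoint nonempty closed sets.
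So only the class of $D_0$ occurs.
\end{proof}

\begin{corollary}
Let a deformation of closed surfaces of genus $g\ge2$ in $\E$ satisfy
(\ref{lax}), with $p,q\not\equiv0$ at $t=0$. Up to reparametrization it preserves
the conformal structure and the density $\vec H^2dS$. All the surfaces are
obtained by (\ref{dX}) from the finite-dimensional kernels of $D_0$ and
$D_0^\vee$. If $\dim\ker D_0=2$, they are all similar.
\end{corollary}

This follows from Theorem \ref{nolax} and the first paragraph of the proof of
Corollary \ref{shape}.

One case of the inverse problem is not settled here. In genus two the zeros of a
holomorphic differential form a single pair $x,\iota x$, so (\ref{key}) does not
compare the potentials at two arbitrary points. Theorems \ref{complete} and
\ref{nolax} avoid this difficulty by using inversions and a double cover. We
expect that neither is needed.

\begin{conjecture}
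Theorem \ref{torelli} also holds for $g=2$.
\end{conjecture}

\end{document}
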